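\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Obs}[The]{Observation}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Ex}[The]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ct}{\lrcorner\,}

\begin{document}

\begin{center}
{\Large\bf Obstructions to Essential Deformations of\\[1ex] Non-K\"ahler Calabi-Yau Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

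\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici, Stelzig and Ugarte proved that the essential deformations of a Calabi-Yau page-$1$-$\del\db$-manifold are unobstructed under an extra hypothesis on products of Beltrami differentials. We drop the page-$1$-$\del\db$-assumption and replace the extra hypothesis by a weaker one, which is necessary and sufficient for the existence of a smooth family of Calabi-Yau deformations with a prescribed tangent space. This yields an unobstructedness criterion that is tested in Dolbeault cohomology on a single Kodaira-Spencer class and contains those of Goto and of Wan and Xia. We also show that the extra hypothesis cannot be deleted in any dimension $n\geq3$: there is a simply connected Calabi-Yau page-$1$-$\del\db$-threefold with obstructed essential deformations.}

\section{Introduction}

In this paper, we study what remains of the Bogomolov-Tian-Todorov theorem ([Tia87], [Tod89]) when the {\bf Fr\"olicher spectral sequence (FSS)} does not degenerate at its first page. By a {\it Calabi-Yau manifold} we mean a connected compact complex manifold $X$ of dimension $n$ with a fixed non-vanishing holomorphic $n$-form $u$. Put
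$$Z:=\{a\in H^1(X,T_X)\mid d_1(a\ct u)=0\},\qquad N:=\{a\in H^1(X,T_X)\mid a\ct u\in\im d_1\}.$$
Following Popovici, Stelzig and Ugarte [PSU20b], the elements of $Z/N\simeq E_2^{n-1,1}(X)$ are called {\bf essential classes}. Such a class is {\it unobstructed} if one of its representatives in $Z$ extends to a deformation to all orders. The {\it essential Kuranishi family} is unobstructed if all the essential classes are.

The main result of [PSU20b], Theorem 1.2 there, assumes that $X$ is a page-$1$-$\del\db$-manifold and that
\begin{equation}\label{PSU}
\psi\ct(\rho\ct u)\ \mbox{is $E_2$-closed whenever}\ \psi,\rho\in C^\infty_{0,1}(X,T_X)\ \mbox{and}\ \psi\ct u,\,\rho\ct u\in\ker d\cup\im\del .
\end{equation}
It concludes that the essential Kuranishi family is unobstructed, and that the whole Kuranishi family is unobstructed if moreover $Z=H^1(X,T_X)$.

Other known criteria require Fr\"olicher differentials to vanish. Let $B^{p,q}\subset H^{p,q}_{\db}(X)$ be the space of Dolbeault classes that become zero on some page of the FSS. Goto's criterion [Got04, Theorem 1-7] gives the unobstructedness of the pair $(X,u)$ when $B^{n-1,2}=0$ and $E_2^{n,1}=E_\infty^{n,1}$. Wan and Xia [WX25, Theorem 1.5] prove that $X$ is unobstructed when $B^{n-1,2}=B^{n,1}=0$. These conditions fail already on the Iwasawa manifold.

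\vspace{2ex}

(I)\, Our starting point is a constraint on obstruction classes that is still effective when $B^{n-1,2}\neq0$. For $a\in H^1(X,T_X)$, consider the linear map
$$\mu_a:B^{n-1,2}\longrightarrow H^{n-2,3}_{\db}(X)/B^{n-2,3},\qquad o\longmapsto a\ct o .$$
We show in \S\ref{sec:constraint} that the obstructions of {\it every order} to deforming $(X,u)$ in the direction $a$ lie in $\ker\mu_a$.

Let $\Kc$ be the space of forms $\psi\in C^\infty_{0,1}(X,T_X)$ such that $\del(\psi\ct u)=0$.

\begin{Def}\label{Def:adm}
For a vector subspace $\Vc\subset\Kc$, let $\Vc^{(2)}$ be the space of $d$-exact forms in the linear span of the forms $\del(\psi\ct(\rho\ct u))$ with $\psi,\rho\in\Vc$. We call $\Vc$ {\bf admissible} if every $\db$-exact element of $\Vc^{(2)}$ lies in $\db(\Vc\ct u)$.

We write $H(\Vc)\subset Z$ for the space of classes of the $\db$-closed elements of $\Vc$, and $O(\Vc)\subset B^{n-1,2}$ for the space of Dolbeault classes of the elements of $\Vc^{(2)}$.
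\end{Def}

A {\it Calabi-Yau deformation} of $X$ is a deformation to which $u$ extends as a relative holomorphic $n$-form. A subspace $V\subset Z$ is {\bf integrable} if there is a Calabi-Yau deformation over a smooth germ whose Kodaira-Spencer map is an isomorphism onto $V$.

\begin{The}\label{The:main}
Let $X$ be any {\bf Calabi-Yau manifold} and let $V\subset Z$ be a vector subspace. The following are equivalent.

(a)\, $V$ is {\bf integrable}.

(b)\, There are an admissible space $\Vc$ with $V\subset H(\Vc)$ and {\bf one} class $a\in H(\Vc)$ such that $\mu_a$ is injective on $O(\Vc)$.

In particular, if (b) holds for a space $V$ that maps onto $Z/N$, the {\bf essential Kuranishi family} of $X$ is {\bf unobstructed}.
\end{The}

The theorem of [PSU20b] and its variant for subcomplexes [PSU20b, Remark 4.5] are special cases in which $O(\Vc)=0$ (Observation \ref{Obs:PSU}). Condition (b) involves a choice of $\Vc$. The canonical choice $\Vc=\Kc$ gives a test in finite-dimensional linear algebra.

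\begin{Cor}\label{Cor:main}
Let $X$ be a Calabi-Yau manifold with $E_2^{n,1}=E_\infty^{n,1}$, for example a page-$1$-$\del\db$-manifold. Suppose that $\mu_a$ is injective for {\bf one} class $a\in Z$.

(i)\, The space $Z$ is integrable. Hence the essential Kuranishi family is {\bf unobstructed}.

(ii)\, If $Z=H^1(X,T_X)$, the Kuranishi family is {\bf unobstructed}.
\end{Cor}

The criteria of Goto and Wan-Xia correspond to the case where the domain of $\mu_a$ is zero. Example \ref{Ex:Iwasawa} gives two threefolds with $B^{2,2}\neq0$ to which the corollary applies, one of them containing rational curves.

\vspace{2ex}

(II)\, When $\mu_a$ has a kernel, the inessential directions $N$ may absorb the obstructions that remain. The first condition in (\ref{exact}) below is hypothesis (\ref{PSU}) for a single pair $\psi=\rho$.

\begin{The}\label{The:generic}
Let $X$ be a Calabi-Yau manifold with $E_2^{n,1}=E_\infty^{n,1}$. Suppose that {\bf one} class $a\in Z$ satisfies
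\begin{equation}\label{exact}
[a,a]=0\ \mbox{in}\ H^2(X,T_X)\qquad\mbox{and}\qquad\ker\mu_a\subset[a,N]\ct u .
\end{equation}
Then all the essential classes in a {\bf dense Zariski open subset} of $E_2^{n-1,1}(X)$ are unobstructed.
\end{The}

\vspace{1ex}

(III)\, Finally, we settle the question whether the page-$1$-$\del\db$-property suffices on its own, as the $\del\db$-property does. It does for $n\leq2$, where the FSS degenerates at $E_1$. In every other dimension, both conclusions of [PSU20b, Theorem 1.2] fail once (\ref{PSU}) is deleted.

\begin{The}\label{The:counter}
For every $n\geq3$, there is an $n$-dimensional {\bf Calabi-Yau page-$1$-$\del\db$-manifold} $X$, simply connected if $n\neq4$, with $Z=H^1(X,T_X)$ and with an essential class {\bf all of whose representatives are obstructed} at the second order.

For $n=3$, this manifold satisfies the hypotheses of Theorem \ref{The:generic}. So the open subset in that theorem need not be the whole space.
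\end{The}

For $n\geq4$, aspherical examples can be found among Rollenske's obstructed nilmanifolds ([Rol11], see also [PRW24] and Example \ref{Ex:filiform}). The substantial case is $n=3$, where Nakamura's obstructed solvmanifolds [Nak75] were shown in [PSU20b] to have unobstructed essential deformations. Our threefold combines the suspension of a K3 automorphism (cf.\ [Mag17]), a resonance modelled on Nakamura's manifolds, and the quotient construction of Borcea and Voisin ([Bor97], [Voi93]).

\section{Background and preliminaries}

\subsection{Terminology for the Fr\"olicher spectral sequence}

Let $F^p$ be the space of smooth forms whose components all have holomorphic degree at least $p$. Then $B^{p,q}$ consists of the Dolbeault classes of the $(p,q)$-components of the $d$-exact forms in $F^p$. If $E_2=E_\infty$, then $B^{p,q}=\im d_1$. No differential leaves the bidegree $(n,1)$, so the condition $E_2^{n,1}=E_\infty^{n,1}$ means that $B^{n,1}=\im d_1$. A form $\alpha$ is $E_2$-closed if $\db\alpha=0$ and $\del\alpha\in\im\db$.

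A compact complex manifold is a {\bf page-$1$-$\del\db$-manifold} if $E_2=E_\infty$ and its De Rham cohomology is {\it pure}, that is, the direct sum of the subspaces represented by closed $(p,q)$-forms. This class contains the K\"ahler manifolds. It is stable under products and under blow-ups along submanifolds in the class [PSU20a, \S5].

\subsection{Calabi-Yau deformations}

We use formal power series in $t=(t_1,\dots,t_m)$, and a subscript $k$ denotes the homogeneous part of degree $k$. A formal deformation of $X$ is given by a series $\psi=\psi_1+\psi_2+\cdots$ with coefficients in $C^\infty_{0,1}(X,T_X)$ such that
\begin{equation}\label{MC}
\db\psi=\tfrac12[\psi,\psi].
\end{equation}
The operators $i_\psi=\psi\ct\cdot$ are commuting derivations of bidegree $(-1,1)$. A series $\Omega$ of $n$-forms with $\Omega_0=u$ is locally a product of series of $1$-forms if and only if $\Omega=e^{i_\psi}v$, with $v$ of type $(n,0)$, $v_0=u$ and $\psi_0=0$. The pair $(\psi,v)$ is then unique. For any such pair, [LRY15, Theorem 3.4] gives
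\begin{equation}\label{Cartan}
d(e^{i_\psi}v)=e^{i_\psi}\Big(\db v+\del(\psi\ct v)+\big(\db\psi-\tfrac12[\psi,\psi]\big)\ct v\Big).
\end{equation}
Thus $d\Omega=0$ if and only if $\psi$ solves (\ref{MC}) and $\Omega$ is a relative holomorphic $n$-form. All formal Calabi-Yau deformations arise in this way. We also use the Tian-Todorov Lemma:
\begin{equation}\label{TT}
[\psi,\rho]\ct u=-\del(\psi\ct(\rho\ct u))\qquad\mbox{for}\ \psi,\rho\in\Kc .
\end{equation}

Let $\xi$ be a series of smooth $(1,0)$-vector fields with $\xi_0=0$, and let $L_\xi$ be the Lie derivative. Then $e^{L_\xi}$ is an automorphism of the differential algebra of forms, so $e^{L_\xi}\Omega$ is again of the above shape and is closed if $\Omega$ is. If $v=u$ and $\del(\xi\ct u)=0$, its $(n,0)$-component is still $u$.

\begin{Lem}\label{Lem:gauge}
Let $X$ be a Calabi-Yau manifold.

(i)\, Every smooth $(n,0)$-form can be written as $cu+\del\gamma$ with $c\in\C$.

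(ii)\, $H(\Kc)=Z$. If $E_2^{n,1}=E_\infty^{n,1}$, then $\Kc$ is admissible.

(iii)\, A subspace $V\subset Z$ is integrable if and only if (\ref{MC}) has a formal solution $\psi(t)$, $t\in V$, with coefficients in $\Kc$ and such that $\psi_1(t)$ represents $t$.
\end{Lem}

\begin{proof}
(i) By Serre duality, $H^{0,n}_{\db}(X)$ is spanned by the class of $\bar u$. Now conjugate.

(ii) Let $\alpha$ be a $\db$-closed $(n-1,1)$-form with $\del\alpha\in\im\db$. By (i), $\del\alpha=\db\del\gamma$ for some $\gamma$, so $\alpha+\db\gamma$ is $d$-closed. Hence $H(\Kc)=Z$.

Now suppose that the $(n-1,2)$-form $R=\db\alpha$ is $d$-exact. Then so is $\del\alpha=d\alpha-R$. If $B^{n,1}=\im d_1$, we get from (i) that $\del\alpha=\del\alpha'+\db\del\gamma$ with $\db\alpha'=0$. The form $\alpha-\alpha'+\db\gamma$ is a $\del$-closed $\db$-primitive of $R$.

(iii) Suppose that $V$ is integrable, and let $\Omega=e^{i_\psi}v$ describe the formal completion of the family. If $v-u$ starts in degree $k$, write $v_k=cu+\del(\xi\ct u)$ with $c$ and $\xi$ homogeneous of degree $k$. Replacing $\Omega$ by $(1-c)e^{-L_\xi}\Omega$ kills $v_k$ and changes neither the lower-order terms nor the class of $\psi_1$. By induction we reach $v=u$. Then (\ref{Cartan}) shows that $\psi$ has coefficients in $\Kc$.

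Conversely, such a $\psi$ defines a formal Calabi-Yau deformation by (\ref{Cartan}). It is induced by a formal map from $(V,0)$ to the Kuranishi space. The cohomology of the relative canonical bundle of the Kuranishi family is computed, after any base change, by a complex $L^0\to L^1\to\cdots$ of finite free modules [BS76, Chapter III]. We may assume that its differentials vanish at the origin, so that $L^0$ has rank one. The Calabi-Yau deformations are then exactly those induced by maps into the analytic subspace defined by the vanishing of $L^0\to L^1$. By Artin's approximation theorem [Art68], our formal map into this subspace can be replaced by a convergent one with the same linear part.
\end{proof}

\section{A constraint on the obstruction classes}\label{sec:constraint}

The first assertion below is Goto's observation [Got04]. The second is a relative of the Kodaira principle, according to which obstructions annihilate cohomology ([Cle05], [Man04], [WX25, Theorem 1.3]). It concerns only the class $a\ct u$ given by the direction of the deformation, but it needs no assumption on the FSS.

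\begin{Prop}\label{Prop:key}
Let $k\geq2$. Let $\psi=\psi_1+\dots+\psi_{k-1}$ have coefficients in $\Kc$ and solve (\ref{MC}) in degrees less than $k$. Put
$$R_k:=-\frac12\sum_{\nu=1}^{k-1}[\psi_\nu,\psi_{k-\nu}]\ct u .$$
For every $t$, the form $R_k(t)$ is $d$-exact. Its Dolbeault class lies in $\ker\mu_a$, where $a$ is the class of $\psi_1(t)$.
\end{Prop}

\begin{proof}
Put $\Omega=e^{i_\psi}u$ and $R=(\db\psi-\frac12[\psi,\psi])\ct u$. The series $R$ has type $(n-1,2)$ and equals $R_k+R_{k+1}+\cdots$. By (\ref{Cartan}), $d\Omega=e^{i_\psi}R$. In degrees $k$ and $k+1$, this reads
$$d\Omega_k=R_k,\qquad d\Omega_{k+1}=R_{k+1}+\psi_1\ct R_k .$$
The second identity exhibits $\psi_1\ct R_k$ as the $(n-2,3)$-component of a $d$-exact form in $F^{n-2}$. So its class lies in $B^{n-2,3}$.
\end{proof}

Note that the degree $k$ part of (\ref{MC}) is the equation $\db(\psi_k\ct u)=-R_k$.

\section{Unobstructedness beyond the first page}

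Before proving the results of (I) and (II), we compare Theorem \ref{The:main} with [PSU20b].

\begin{Obs}\label{Obs:PSU}
Under the hypotheses of either Theorem 1.2 or Remark 4.5 of [PSU20b], there is an admissible $\Vc$ with $H(\Vc)=Z$ and $O(\Vc)=0$.
\end{Obs}

\begin{proof}
In the remark, one is given a double subcomplex $C$ of the forms whose inclusion is an $E_1$-isomorphism. In the theorem, $C$ consists of all the forms. Let $\Vc$ be spanned by the $\psi$ with $\psi\ct u\in C\cap(\ker d\cup\im\del)$. The hypotheses say that, for $\psi,\rho\in\Vc$, the form $\psi\ct(\rho\ct u)$ is $E_2$-closed and its image under $\del$ lies in $C$. On a page-$1$-$\del\db$-manifold this image is $\del\db$-exact [PSU20b, Theorem 3.2]. Since $C$ computes the Bott-Chern cohomology (see the proof of that remark), we get $\Vc^{(2)}\subset\db\del C^{n-2,1}\subset\db(\Vc\ct u)$ and $H(\Vc)=H(\Kc)=Z$.
\end{proof}

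\begin{Rem}
For $n\geq3$ one has to pass to a subspace, because (\ref{PSU}) never holds for all smooth forms. Indeed, in a chart where $u=dz_1\wedge\dots\wedge dz_n$, take $\psi=\bar z_3\,d\bar z_1\otimes\del/\del z_1$ and $\rho=d\bar z_2\otimes\del/\del z_2$. The forms $\psi\ct u$ and $\rho\ct u$ are $\del$-exact, and cutting off their primitives makes them global. However, $\psi\ct(\rho\ct u)$ is not $\db$-closed.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{The:main}, (b) $\Rightarrow$ (a)]
A subspace of an integrable space is integrable, so we may assume that $V=H(\Vc)$. Choose a $\db$-closed representative $\psi_1(t)\in\Vc$ depending linearly on $t\in V$. Suppose that $\psi_1,\dots,\psi_{k-1}$ have coefficients in $\Vc$ and solve (\ref{MC}) in degrees less than $k$.

By (\ref{TT}) and Proposition \ref{Prop:key}, $R_k(t)\in\Vc^{(2)}$. Its class defines a polynomial map $o:V\to O(\Vc)$ with $\mu_t(o(t))=0$ for all $t$. The set of $t\in V$ for which $\mu_t$ is injective on $O(\Vc)$ is Zariski open and contains $a$. Hence $o$ vanishes identically.

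The coefficients of $R_k$ are therefore $\db$-exact elements of $\Vc^{(2)}$. Admissibility provides $\psi_k$ with coefficients in $\Vc$ such that $\db(\psi_k\ct u)=-R_k$. We conclude by induction and Lemma \ref{Lem:gauge}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:main}]
By Lemma \ref{Lem:gauge}(ii), condition (b) holds with $V=Z$ and $\Vc=\Kc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{The:main}, (a) $\Rightarrow$ (b)]
We construct an admissible $\Vc$ with $V\subset H(\Vc)$ and $O(\Vc)=0$. If $n\leq2$, the FSS degenerates at $E_1$ and we take $\Vc=\Kc$. Let $n\geq3$ and let $\psi=\sum_I\psi_It^I$ be given by Lemma \ref{Lem:gauge}(iii). Here and below, multi-indices are non-zero. We will take for $\Vc$ the span of the $\psi_I$, after modifying $\psi$ so that their triple brackets satisfy no accidental relations.

\vspace{1ex}

{\it Step 1: a local model.} Choose coordinates near a closed polydisc $\Delta\subset X$ in which $u=dz_1\wedge\dots\wedge dz_n$, and pairwise distinct positive integers $m_I$. Put
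$$\xi_{I,1}=e^{m_Iz_2}\frac{\del}{\del z_1},\quad \xi_{I,2}=e^{m_Iz_3}\frac{\del}{\del z_2},\quad \xi_{I,3}=e^{m_Iz_1}\frac{\del}{\del z_3},\qquad \xi=\sum_I\sum_{j=1}^3t^I\bar z_j\,\xi_{I,j}.$$
Since $\del(\xi\ct u)=0$, we have $e^{L_\xi}u=e^{i_{\psi'}}u$, where $\psi'$ is a local solution of (\ref{MC}) with $\del(\psi'\ct u)=0$. The coefficients of $\psi'_I$ are polynomials in $\bar z$ over the holomorphic functions. The operator $L_\xi$ is linear over $\C[\bar z]$ and agrees with $i_{\db\xi}$ modulo the ideal $(\bar z)$. Therefore
\begin{equation}\label{model}
\psi'_I\equiv\sum_{j=1}^3d\bar z_j\otimes\xi_{I,j}\pmod{\bar z}.
\end{equation}

{\it Step 2: we may assume that $\psi=\psi'$ on $\Delta$.} Suppose that the two series agree near $\Delta$ in degrees less than $k$. The form $(\psi'_k-\psi_k)\ct u$ is then $d$-closed on a slightly larger polydisc, so it equals $\db\del\gamma$ there. Extend $\gamma$ from a neighbourhood of $\Delta$ to $X$ by a cut-off, and define $\eta$ by $\eta\ct u=\del\gamma$. Applying $e^{L_\eta}$ to $e^{i_\psi}u$ achieves agreement in degree $k$. It preserves the lower-order terms, the class of $\psi_1$ and the condition $v=u$. Now proceed by induction on $k$.

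\vspace{1ex}

{\it Step 3: closed sums of brackets are exact.} Let $\Vc$ be the span of the $\psi_I$, so that $V\subset H(\Vc)$. Let $\Theta=\sum c_{I,J}[\psi_I,\psi_J]$ be a $\db$-closed finite sum with $c_{I,J}=c_{J,I}$. By (\ref{MC}),
$$0=\db\Theta=\sum_{I,J,K}c_{I+J,K}\,[[\psi_I,\psi_J],\psi_K].$$
The bracket is linear over $\C[\bar z]$, so we may substitute (\ref{model}). The coefficient of $d\bar z_1\wedge d\bar z_2\wedge d\bar z_3$ gives
\begin{multline*}
\sum_{I,J,K}\Big(c_{I+J,K}[[\xi_{I,1},\xi_{J,2}],\xi_{K,3}]+c_{J+K,I}[[\xi_{J,2},\xi_{K,3}],\xi_{I,1}]\\
+c_{K+I,J}[[\xi_{K,3},\xi_{I,1}],\xi_{J,2}]\Big)=0 .
\end{multline*}
The $\del/\del z_1$-component of this identity is
$$\sum_{I,J,K}m_Im_J\,(c_{I+J,K}-c_{J+K,I})\,e^{m_Kz_1+m_Iz_2+m_Jz_3}=0 .$$
These exponentials are linearly independent, so $c_{I+J,K}=c_{I,J+K}$ for all $I,J,K$.

It follows that $c_{I,J}$ depends only on $L=I+J$. For $|L|=2$, this is the symmetry of $c$. For $|L|\geq3$, we have $c_{I,J}=c_{e,L-e}$ for every unit multi-index $e\leq I$, and $c_{e,L-e}=c_{e+e',L-e-e'}=c_{e',L-e'}$ for distinct unit multi-indices $e,e'\leq L$. Writing $c_{I,J}=c_{I+J}$, we get $\Theta=2\db\sum_Lc_L\psi_L\in\db\Vc$ from (\ref{MC}).

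The elements of $\Vc^{(2)}$ are $\db$-closed, so $\Vc^{(2)}\subset\db(\Vc\ct u)$ by (\ref{TT}). Thus $\Vc$ is admissible and $O(\Vc)=0$.
\end{proof}

\begin{Rem}
Suppose that $E_2^{n,1}=E_\infty^{n,1}$ and $Z=H^1(X,T_X)$, as in part (ii) of [PSU20b, Theorem 1.2]. Then $B^{n,1}=0$, and every formal deformation $\psi$ is Calabi-Yau. Indeed, by (\ref{Cartan}) the lowest-order term of $d(e^{i_\psi}v)$ is a $d$-exact $(n,1)$-form. It is thus $\db$-exact and can be removed by correcting $v$. In this setting, condition (b) with $V=Z$ is therefore {\bf equivalent} to the unobstructedness of the Kuranishi family.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{The:generic}]
Let $\Sigma\subset Z$ be the set of classes that satisfy (\ref{exact}). It is constructible.

\vspace{1ex}

{\it Step 1: every $x\in\Sigma$ is unobstructed.} We use one parameter and the admissible space $\Kc$. Choose $\psi_1\in\Kc$ representing $x$. Since $[x,x]=0$, we can find $\psi_2\in\Kc$. Suppose that $\psi_1,\dots,\psi_{k-1}\in\Kc$ have been found, with $k\geq3$. By Proposition \ref{Prop:key} and (\ref{exact}), the class of $R_k$ is $[x,b]\ct u$ for some $b\in N$. Let $\varphi\in\Kc$ represent $b$.

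Replacing $\psi_{k-1}$ by $\psi_{k-1}+\varphi$ preserves the equations of degree less than $k$ and changes $R_k$ by $-[\psi_1,\varphi]\ct u$. The new $R_k$ is $\db$-exact, and it lies in $\Kc^{(2)}$ by Proposition \ref{Prop:key}. So $\psi_k\in\Kc$ exists. Each term is modified at most once and $\psi_1$ never is, so we get a formal solution in the direction $x$.

\vspace{1ex}

{\it Step 2: the image of $\Sigma$ in $Z/N$ has an interior point.} Put $Q(x)=[x,x]\ct u\in B^{n-1,2}$ for $x\in Z$. Proposition \ref{Prop:key} with $k=2$ gives $\mu_x(Q(x))=0$. Differentiating, we get
\begin{equation}\label{complex}
[x,Z]\ct u\subset\ker\mu_x\qquad\mbox{whenever}\ Q(x)=0 .
\end{equation}
In particular, $W:=[a,N]\ct u$ equals $\ker\mu_a$. Write $B^{n-1,2}=W\oplus W'$. The differential at $a$ of the $W$-component of $Q$ maps $N$ onto $W$. By the implicit function theorem, every essential class close to that of $a$ has a representative $x$ close to $a$ with $Q(x)\in W'$.

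For $x$ close to $a$, the map $\mu_x$ is injective on $W'$. Hence $Q(x)=0$ and
$$\dim\ker\mu_x\leq\dim W\leq\dim\,[x,N],$$
the second inequality being the semicontinuity of the rank. Together with (\ref{complex}), this shows that $x\in\Sigma$.

\vspace{1ex}

The image of $\Sigma$ is constructible by Chevalley's theorem. Having an interior point, it contains a dense Zariski open set.
\end{proof}

\section{Examples and explicit computations}

\subsection{Quotients of threefolds by involutions}

Let $(M,u)$ be a Calabi-Yau page-$1$-$\del\db$-threefold and let $\sigma\neq\mathrm{id}$ be a holomorphic involution that preserves $u$. Near a fixed point, $\sigma(x,y,z)=(x,-y,-z)$ in suitable coordinates. So the fixed locus $F$ is a disjoint union of smooth curves. Let $\varepsilon:\widetilde M\to M$ be the blow-up along $F$, and let $q:\widetilde M\to X:=\widetilde M/\sigma$ be the quotient map. Then $X$ is smooth, with typical coordinates $(x,s,r)=(x,y^2,z/y)$. Each component $C$ of $F$ gives a ruled surface $p:D\to C$ with an embedding $j:D\to X$, locally defined by $s=0$.

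\begin{Lem}\label{Lem:quot}
(i)\, There are injective linear maps
$$H^{\bullet,\bullet}_{\db}(M)^\sigma\to H^{\bullet,\bullet}_{\db}(X),\qquad H^\bullet(M,T_M)^\sigma\to H^\bullet(X,T_X),$$
written $\alpha\mapsto\alpha_X$, that are compatible with $d_1$, contractions and brackets. The first one maps $(\im d_1)^\sigma$ onto $\im d_1$.

(ii)\, $(X,u_X)$ is a Calabi-Yau page-$1$-$\del\db$-threefold.

(iii)\, Every $b\in H^1(M,T_M)^\sigma$ induces classes $b_C\in H^1(C,T_C)$ and $b_D\in H^1(D,T_D)$. For all Dolbeault classes $\eta$ on $X$ and $\theta$ on $C$,
$$j^*(b_X\ct\eta)=b_D\ct j^*\eta,\qquad b_D\ct p^*\theta=p^*(b_C\ct\theta).$$
\end{Lem}

\begin{proof}
Since $\sigma$ acts on $\widetilde M$ as a reflection, local invariant holomorphic forms on $M$ pull back to $\widetilde M$ and descend to $X$. As $dx\wedge dy\wedge dz=\frac12dx\wedge ds\wedge dr$, the form $u_X$ has no zeros.

Let $\xi$ be a local invariant holomorphic vector field on $M$. It is tangent to $F$. Invariant functions that vanish on $F$ are divisible by $s$ on $X$. Hence $\xi(s)=2y\,\xi(y)$ is divisible by $s$, and $\xi(r)=(y\,\xi(z)-z\,\xi(y))/s$ is holomorphic. So $\xi$ induces a holomorphic vector field on $X$ that is tangent to $D$ and whose restriction to $D$ projects to $\xi|_C$.

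Applying these constructions to invariant \v Cech cocycles gives the maps in (i), their compatibilities, and (iii). For forms we have $q^*\alpha_X=\varepsilon^*\alpha$, and $\varepsilon^*$ is injective. So the first map is injective, and contraction with $u$ shows that the second one is too.

By [Ste21], the complex $(E_1(\widetilde M),d_1)$ is the direct sum of $\varepsilon^*E_1(M)$ and a shifted copy of $E_1(F)$, on which $d_1=0$. So if $\eta\in\im d_1$ on $X$, then $q^*\eta=\varepsilon^*\alpha$ for some $\alpha\in\im d_1$, which is necessarily invariant. Since $q_*q^*=2$, we get $\eta=\alpha_X$. Conversely, an invariant class in $\im d_1$ has an invariant primitive by averaging. This proves (i).

Finally, $\widetilde M$ is a page-$1$-$\del\db$-manifold. The identity $q_*q^*=2$ makes the FSS of $X$, and its De Rham cohomology with the subspaces of pure type, direct summands of those of $\widetilde M$. This proves (ii).
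\end{proof}

\subsection{Case of a suspended K3 automorphism}

We now prove Theorem \ref{The:counter}. Let $S\subset\Proj^2\times\Proj^2$ be a very general complete intersection of divisors of bidegrees $(1,1)$ and $(2,2)$. It is a K3 surface, and both projections to $\Proj^2$ are double covers branched along smooth sextics [Weh88]. Let $\tau_0,\tau_1$ be the covering involutions, $h_0,h_1$ the pull-backs of the class of a line, and $\omega$ a non-zero holomorphic $2$-form on $S$.

We have $h_0^2=h_1^2=2$ and $h_0\cdot h_1=4$. The invariant part of $H^2(S,\C)$ under $\tau_i$ is $\C h_i$, so $\tau_i^*x=(x\cdot h_i)h_i-x$. In particular, $\tau_i^*\omega=-\omega$. The automorphism $f=\tau_1\circ\tau_0$ therefore acts trivially on $\langle h_0,h_1\rangle^\perp$, while
$$f^*h_0=15h_0-4h_1,\qquad f^*h_1=4h_0-h_1 .$$
The eigenvalues on $\langle h_0,h_1\rangle$ are $\lambda^{\pm1}$, where $\lambda=7+4\sqrt3$. Choose $v_+\neq0$ with $f^*v_+=\lambda^{-1}v_+$ and put $v_-=\tau_0^*v_+$. Then $f^*v_-=\lambda v_-$.

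Using this same number $\lambda$, define
$$M:=(\C^*\times S)/\langle g\rangle,\qquad g(w,x)=(\lambda w,f(x)).$$
It is a bundle $\pi:M\to E=\C^*/\lambda^{\Z}$ with fibre $S$. Put $\zeta=dw/w$, $\xi=w\,\del/\del w$ and $u=\zeta\wedge\omega$. These all descend to $M$.

\begin{Lem}\label{Lem:M}
$(M,u)$ is a Calabi-Yau page-$1$-$\del\db$-threefold. There are unique classes $\beta_\pm\in H^1(M,\Omega^1_{M/E})\subset H^{1,1}_{\db}(M)$ that restrict to $w^{\pm1}v_\pm$ on each fibre $\{w\}\times S$. They satisfy $d_1\beta_\pm=\pm\zeta\wedge\beta_\pm$, and the four classes $\zeta\wedge\beta_\pm$, $\zeta\wedge\bar\zeta\wedge\beta_\pm$ form a basis of $\im d_1$.
\end{Lem}

\begin{proof}
The product structure of $\C^*\times S$ gives a splitting $\Omega^k_M=\Omega^k_{M/E}\oplus(\zeta\wedge\Omega^{k-1}_{M/E})$. Let $H_0\subset H^\bullet(S,\C)$ be the subspace fixed by $f^*$. It has dimension $22$. The bundles $R^l\pi_*\Omega^k_{M/E}$ are holomorphically trivial, with frames given by constant sections with values in $H_0$ and by the $g$-invariant sections $w^{\pm1}v_\pm$. They vanish when $k+l$ is odd. The Leray spectral sequence therefore gives
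$$H^{\bullet,\bullet}_{\db}(M)=\Lambda^\bullet\langle\zeta,\bar\zeta\rangle\otimes(H_0\oplus\C\beta_+\oplus\C\beta_-),$$
which has dimension $96$.

The group $\C^*$ acts on $M$ by scaling $w$. It fixes $\zeta$, $\bar\zeta$ and $H_0$, and acts on $\beta_\pm$ with weight $\pm1$. So $d_1\beta_\pm$ is a multiple of $\zeta\wedge\beta_\pm$. Cartan's formula gives $\xi\ct d_1\beta_\pm=L_\xi\beta_\pm=\pm\beta_\pm$, whence $d_1\beta_\pm=\pm\zeta\wedge\beta_\pm$. The four classes in the statement thus lie in $\im d_1$, and $\dim E_2\leq88$.

In the Leray spectral sequence with constant coefficients, the two rank-one local systems with monodromy $\lambda^{\pm1}$ have no cohomology on $E$. The differentials vanish because $S$ has no odd cohomology. So $H^\bullet(M,\C)$ is a free $H^\bullet(E,\C)$-module on any classes that restrict to a basis of $H_0$, and it has dimension $88$. Hence $E_2=E_\infty$ and $d_1$ has rank four.

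We can choose these generators of pure type. The forms $1$, $\omega$, $\bar\omega$ and $\omega\wedge\bar\omega$ descend to $M$. A real $(1,1)$-class in $H_0$ lifts to a real class on $M$. The image of this lift in $H^{0,2}_{\db}(M)=\C\bar\omega$ is zero, as we see by restricting to $S$, so the lift has a closed representative of type $(1,1)$.

Thus $H^\bullet(M,\C)$ is the sum of its subspaces of pure type. The sum is direct by Poincar\'e duality, since type $(k,l)$ pairs non-trivially only with type $(3-k,3-l)$.
\end{proof}

The involution $\sigma(w,x)=(w^{-1},\tau_0(x))$ satisfies $\sigma g\sigma=g^{-1}$ and $\sigma^*u=u$. It descends to $M$. Let $X$ be the threefold given by Lemma \ref{Lem:quot}.

We have $\sigma^*\beta_\pm=\beta_\mp$ and $\sigma^*\zeta=-\zeta$. Define invariant classes $\beta\in H^{1,1}_{\db}(M)$ and $b\in H^1(M,T_{M/E})\subset H^1(M,T_M)$ by
$$\beta=\beta_++\beta_-,\qquad b\ct u=d_1\beta=\zeta\wedge(\beta_+-\beta_-).$$
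By Lemmas \ref{Lem:quot} and \ref{Lem:M}, the image of $d_1$ on $X$ is two-dimensional, and on $X$ we have
\begin{equation}\label{ZN}
Z=H^1(X,T_X),\qquad N=\C\,b_X,\qquad B^{2,2}=\C\,(\zeta\wedge\bar\zeta\wedge\beta)_X .
\end{equation}

Let $C=\{1\}\times\mathrm{Fix}(\tau_0)$. It is a component of the fixed locus of $\sigma$ and is isomorphic to a smooth plane sextic. The source of the obstruction is that the inessential deformation $b$ changes the complex structure of $C$.

\begin{Lem}\label{Lem:theta}
There is $\theta\in H^0(C,K_C)$ such that $\int_C(b_C\ct\theta)\wedge\theta\neq0$.
\end{Lem}

\begin{proof}
The restriction $b_S\in H^1(S,T_S)^{\tau_0}$ of $b$ to $\{1\}\times S$ satisfies $b_S\ct\omega=v_+-v_-\neq0$. The invariant part of the direct image of $T_S$ on $\Proj^2$ is $T_{\Proj^2}(-\log C)$. The class $b_C$ is the image of $b_S$ under the map induced by the exact sequence
$$0\to T_{\Proj^2}(-6)\to T_{\Proj^2}(-\log C)\to T_C\to0 .$$
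Since $H^1(\Proj^2,T_{\Proj^2}(-6))=0$, we get $b_C\neq0$. Up to a non-zero constant, the integral is the Serre pairing of $b_C$ with $\theta^2$. The curve $C$ is not hyperelliptic, so the squares $\theta^2$ span $H^0(C,K_C^2)$ by Max Noether's theorem.
\end{proof}

Let $p:D\to C$ and $j:D\to X$ be as in Lemma \ref{Lem:quot}. The current $j_*p^*\theta$ is closed and of type $(2,1)$. Choose a smooth form in its Bott-Chern class, and let $a\in H^1(X,T_X)$ be such that this form represents $a\ct u_X$.

\begin{Prop}\label{Prop:obstructed}
For every $c\in\C$, we have $[a+cb_X,a+cb_X]\neq0$ in $H^2(X,T_X)$.
\end{Prop}

\begin{proof}
We work on $X$ and drop the subscript $X$. Consider the Yukawa coupling on $H^1(X,T_X)$:
$$Y(x,y,z)=\int_X(x\ct u)\wedge(y\ct z\ct u)=-\int_Xu\wedge(x\ct y\ct z\ct u).$$
It is symmetric. Every class $x$ has a representative in $\Kc$, by (\ref{ZN}) and Lemma \ref{Lem:gauge}(ii). Since $b\ct u=d_1\beta$, Stokes' formula and (\ref{TT}) give
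$$Y(b,x,x)=\int_X\beta\wedge([x,x]\ct u).$$
So it suffices to prove that $Y(b,b,b)=Y(a,b,b)=0$ and $Y(a,b,a)\neq0$.

On $M$, the class $b$ is tangent to the two-dimensional fibres of $\pi$, so $b\ct b\ct b\ct u=0$. The same holds on $X$ by Lemma \ref{Lem:quot}(i). Hence $Y(b,b,b)=0$.

For any $x$, the definition of $a$ and Lemma \ref{Lem:quot}(iii) give
\begin{equation}\label{Yuk}
Y(a,b,x)=\int_Dp^*\theta\wedge\big(b_D\ct j^*(x\ct u)\big)=-\int_Dp^*(b_C\ct\theta)\wedge j^*(x\ct u).
\end{equation}
The second equality holds because contraction with $b_D$ is a derivation and there are no $(3,1)$-forms on $D$.

The surface $D$ is projective, so $j^*(b\ct u)=d_1j^*\beta=0$. Hence $Y(a,b,b)=0$.

By the self-intersection formula, $j^*(a\ct u)=c_1(N_{D/X})\wedge p^*\theta$ in the De Rham cohomology of $D$, hence also in its Dolbeault cohomology. By adjunction, $N_{D/X}=K_D$ has degree $-2$ on the fibres of $p$. So (\ref{Yuk}) and Lemma \ref{Lem:theta} give
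$$Y(a,b,a)=2\int_C(b_C\ct\theta)\wedge\theta\neq0 .$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{The:counter}]
Let $n=3$. By (\ref{ZN}), the representatives in $Z$ of the essential class of $a$ are the classes $a+cb_X$. By Proposition \ref{Prop:obstructed}, none of them extends to the second order.

To see that $X$ is simply connected, write $w=e^z$. Then $X$ is the quotient of a blow-up of $\C\times S$ along smooth curves, which is simply connected, by a group acting properly discontinuously. This group is generated by the three involutions that send $(z,x)$ to
$$(-z,\tau_0(x)),\qquad(2\pi i-z,\tau_0(x)),\qquad(\log\lambda-z,\tau_1(x)).$$
Each of them has fixed points on the blow-up. By [Arm68], the fundamental group of the quotient is the acting group modulo the subgroup generated by the elements with fixed points. So it is trivial.

Next, let $e=\bar\zeta\otimes\xi\in H^1(M,T_M)^\sigma$. We have $[e,e]=0$ and, by (\ref{TT}),
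$$[e,b]\ct u=-d_1\big(\bar\zeta\wedge(\beta_+-\beta_-)\big)=\bar\zeta\wedge\zeta\wedge\beta .$$
By (\ref{ZN}), $[e_X,N]\ct u_X=B^{2,2}$. So $e_X$ satisfies (\ref{exact}).

For $n\geq4$, take $X\times X'$, where $X'$ is a smooth hypersurface of degree $n-1$ in $\Proj^{n-2}$. This product is a Calabi-Yau page-$1$-$\del\db$-manifold, and it is simply connected if $n\geq5$. By the K\"unneth formula, the image of $d_1$ on it is the image of $d_1$ on $X$ tensored with $H^{\bullet,\bullet}_{\db}(X')$. Hence $Z$ is again the whole space and $N=\C\,b_X$. Since $H^2(X,T_X)$ injects into $H^2(X\times X',T_{X\times X'})$, the classes $a+cb_X$ remain obstructed.
\end{proof}

\subsection{Further computations}

Complex parallelisable nilmanifolds are Calabi-Yau page-$1$-$\del\db$-manifolds [PSU20a, Theorem 4.7], and invariant forms compute their Dolbeault cohomology [Sak76]. We write $\varphi_i$ for an invariant holomorphic coframe, $\theta_i$ for the dual frame, and $\varphi_{12\bar1}$ for $\varphi_1\wedge\varphi_2\wedge\bar\varphi_1$, etc.

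\begin{Ex}[{\bf The Iwasawa manifold and a quotient}]\label{Ex:Iwasawa}
On the Iwasawa manifold $M$, we have $d\varphi_1=d\varphi_2=0$ and $d\varphi_3=-\varphi_{12}$. So $\im d_1=\varphi_{12}\wedge H^{0,\bullet}_{\db}(M)$. This gives $Z=H^1(M,T_M)$, $B^{1,3}=0$ and $B^{2,2}=\langle\varphi_{12\bar1\bar3},\varphi_{12\bar2\bar3}\rangle$. For $a=\bar\varphi_1\otimes\theta_1+\bar\varphi_2\otimes\theta_2$, we find
$$\mu_a(\varphi_{12\bar1\bar3})=\pm\varphi_{1\bar1\bar2\bar3},\qquad\mu_a(\varphi_{12\bar2\bar3})=\pm\varphi_{2\bar1\bar2\bar3}.$$
So $\mu_a$ is injective, and Corollary \ref{Cor:main} recovers the unobstructedness of $M$ proved in [Nak75].

The involution $\sigma(z_1,z_2,z_3)=(z_1,-z_2,-z_3)$ preserves $u$ and $a$. Let $X$ be the threefold given by Lemma \ref{Lem:quot}. It contains rational curves, so it is not a solvmanifold. On $X$, we have $Z=H^1(X,T_X)$ and $B^{1,3}=0$, while $B^{2,2}$ is the line spanned by $(\varphi_{12\bar1\bar3})_X$. The map $\mu_{a_X}$ is injective on this line by Lemma \ref{Lem:quot}(i). Hence {\bf the Kuranishi family of $X$ is unobstructed}, although the criteria of [Got04] and [WX25] do not apply.
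\end{Ex}

\begin{Ex}[{\bf A filiform fourfold}]\label{Ex:filiform}
The second condition in (\ref{exact}) cannot be omitted, even if the first one holds for all $a$. Let $X$ be a complex parallelisable nilmanifold whose Lie algebra $\fg$ has the non-zero brackets $[\theta_1,\theta_2]=\theta_3$ and $[\theta_1,\theta_3]=\theta_4$. Then $Z=\langle\bar\varphi_1,\bar\varphi_2\rangle\otimes\fg$ and $N=\langle\bar\varphi_1,\bar\varphi_2\rangle\otimes[\fg,\fg]$. Since $\bar\varphi_1\wedge\bar\varphi_2$ is $\db$-exact, $[Z,Z]=0$. In other words, (\ref{PSU}) holds whenever $\psi\ct u$ and $\rho\ct u$ are $d$-closed.

The deformations of $X$ are given by invariant solutions $\psi$ of (\ref{MC}) [Rol11], and for these the equation says that $-\psi:\bar\fg\to\fg[[t]]$ is a Lie algebra homomorphism. Let $\psi_1=t\sum a_{ij}\,\bar\varphi_j\otimes\theta_i$. At order three, the relation $[\bar\theta_2,[\bar\theta_1,\bar\theta_2]]=0$ forces
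$$a_{12}\,(a_{11}a_{22}-a_{12}a_{21})=0 .$$
So a general essential class is obstructed. We do not know whether an essential class can be obstructed on a Calabi-Yau page-$1$-$\del\db$-threefold with $[Z,Z]=0$.
\end{Ex}

\vspace{3ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Arm68]\, M. A. Armstrong --- {\it The Fundamental Group of the Orbit Space of a Discontinuous Group} --- Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.

[Art68]\, M. Artin --- {\it On the Solutions of Analytic Equations} --- Invent. Math. {\bf 5} (1968), 277--291.

[BS76]\, C. B\u anic\u a, O. St\u an\u a\c sil\u a --- {\it Algebraic Methods in the Global Theory of Complex Spaces} --- Wiley, 1976.

[Bor97]\, C. Borcea --- {\it K3 Surfaces with Involution and Mirror Pairs of Calabi-Yau Manifolds} --- Mirror Symmetry II, AMS/IP Stud. Adv. Math. {\bf 1} (1997), 717--743.

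[Cle05]\, H. Clemens --- {\it Geometry of Formal Kuranishi Theory} --- Adv. Math. {\bf 198} (2005), 311--365.

[Got04]\, R. Goto --- {\it Moduli Spaces of Topological Calibrations, Calabi-Yau, HyperK\"ahler, $G_2$ and Spin(7) Structures} --- Internat. J. Math. {\bf 15} (2004), 211--257; numbering as in arXiv:math/0112197.

[LRY15]\, K. Liu, S. Rao, X. Yang --- {\it Quasi-isometry and Deformations of Calabi-Yau Manifolds} --- Invent. Math. {\bf 199} (2015), 423--453.

[Mag17]\, G. Magn\'usson --- {\it Automorphisms and Examples of Compact Non-K\"ahler Manifolds} --- Math. Scand. {\bf 121} (2017).

[Man04]\, M. Manetti --- {\it Cohomological Constraint on Deformations of Compact K\"ahler Manifolds} --- Adv. Math. {\bf 186} (2004), 125--142.

[Nak75]\, I. Nakamura --- {\it Complex Parallelisable Manifolds and Their Small Deformations} --- J. Differential Geom. {\bf 10} (1975), 85--112.

[PRW24]\, M. Paulsen, S. Rollenske, K. Wehler --- {\it Verbal Ideals and Unobstructed Complex Parallelisable Nilmanifolds} --- arXiv:2411.17560.

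[PSU20a]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Hodge Theory of Compact Complex Manifolds} --- arXiv:2001.02313.

[PSU20b]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Deformations of Higher-Page Analogues of $\del\db$-Manifolds} --- arXiv:2007.15762.

[Rol11]\, S. Rollenske --- {\it The Kuranishi Space of Complex Parallelisable Nilmanifolds} --- J. Eur. Math. Soc. {\bf 13} (2011), 513--531.

[Sak76]\, Y. Sakane --- {\it On Compact Complex Parallelisable Solvmanifolds} --- Osaka J. Math. {\bf 13} (1976), 187--212.

[Ste21]\, J. Stelzig --- {\it The Double Complex of a Blow-up} --- Int. Math. Res. Not. (2021), no. 14.

[Tia87]\, G. Tian --- {\it Smoothness of the Universal Deformation Space of Compact Calabi-Yau Manifolds and Its Petersson-Weil Metric} --- Mathematical Aspects of String Theory, World Scientific (1987), 629--646.

[Tod89]\, A. N. Todorov --- {\it The Weil-Petersson Geometry of the Moduli Space of $SU(n\geq3)$ (Calabi-Yau) Manifolds I} --- Comm. Math. Phys. {\bf 126} (1989), 325--346.

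[Voi93]\, C. Voisin --- {\it Miroirs et involutions sur les surfaces K3} --- Ast\'erisque {\bf 218} (1993), 273--323.

[WX25]\, X. Wan, W. Xia --- {\it Obstructions of Deforming Complex Structures and Cohomology Contractions} --- arXiv:2512.02446.

[Weh88]\, J. Wehler --- {\it K3-Surfaces with Picard Number 2} --- Arch. Math. {\bf 50} (1988), 73--82.

}

\end{document}
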